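\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ldim}{\mathrm{Ldim}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Lazy}{\textsc{Lazy}}
\newcommand{\E}{\mathbb{E}}

\title{Differentially Private Agnostic Online Learning\\ with Near-Optimal Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of binary hypotheses can be learned online exactly when its Littlestone dimension $d$ is finite, and the optimal regret over $T$ rounds is then $\Theta(\sqrt{dT})$. We ask how much regret must be added if the sequence of hypotheses has to be differentially private and the labels are arbitrary (the \emph{agnostic} setting). The previous learner for this setting sanitizes the stream, at a cost that can be exponential in $d$, and its privacy overhead grows polynomially with $T$.

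We give an $(\epsilon,\delta)$-differentially private learner whose expected regret, on every stream fixed in advance, is $O(\sqrt{dT\log T})+\epsilon^{-1}d^7\polylog(T/\delta)$. The cost of privacy is thus additive, polynomial in $d$, and polylogarithmic in $T$. For every class, the first term and the dependence on $\epsilon$ are optimal up to logarithmic factors.

We adapt the combination of private candidate sets, heavy paths and binary tree mechanisms that Bernardini, Bille, G{\o}rtz and Steiner used for counting substrings. Along the way, we show how to turn a private online algorithm that succeeds with exponentially small probability into one with small regret.
\end{abstract}

\section{Introduction}
Many deployed predictors are updated as records arrive, and every version is visible to the public. Differential privacy~\cite{DR14} asks that this whole sequence of versions reveal little about any single record. The standard model for such a process is \emph{online learning}. In each round, a learner publishes a hypothesis and then sees a labeled example. Its \emph{regret} is the number of mistakes it makes beyond those of the best hypothesis in a given class.

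Without privacy, the optimal regret over $T$ rounds is $\Theta(\sqrt{dT})$, where $d$ is the Littlestone dimension of the class~\cite{Lit88,BPS09,ABD21}. Finiteness of $d$ also characterizes private PAC learning~\cite{ABL22}, so it is natural to ask for both guarantees at once. Golowich and Livni~\cite{GL21} achieved this in the \emph{realizable} case, where some hypothesis makes no mistakes, and Lyu~\cite{Lyu25} made the mistake bound polynomial in $d$. For the agnostic case, Li, Wang and Ye~\cite{LWY25} obtained regret $\widetilde O_d(\sqrt T)$, where the hidden factor is not polynomial in $d$. This leaves open whether the non-private regret can be reached with an additive overhead of $\mathrm{poly}(d,\log(T/\delta))/\epsilon$. We show that it can, up to a factor $\sqrt{\log T}$.

There are two obstacles. The first is that the class may be infinite. Non-private learners replace it by $T^{O(d)}$ \emph{experts} built from the examples, and these experts expose the examples they are built from. The second is that the leading expert can change many times. Finding each new leader reads the old data again, and the privacy loss adds up.

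Bernardini, Bille, G{\o}rtz and Steiner~\cite{BBGS24} met similar obstacles when releasing the counts of exponentially many substrings. They privately shrink the universe to a set of candidates. They then split the trie of the candidates into heavy paths~\cite{ST83} and run a binary tree mechanism on each path, so that a document affects few of these mechanisms. We use the same ingredients in a different order. The heavy paths of the trie of all labelings of the stream give us a way to \emph{sample} a private expert. We keep almost all samples secret and admit a few as candidates. Binary tree mechanisms then follow the candidates, and each example affects polylogarithmically many of them.

\subsection{Setup and Results}
Let $X$ be a domain and let $\cH\subseteq\{0,1\}^X$ have Littlestone dimension $d\geq1$. A \emph{stream} is a sequence $(x_1,y_1),\dots,(x_T,y_T)$ in $X\times\{0,1\}$, with $T\geq2$ known to the learner. It is arbitrary but fixed in advance, that is, the adversary is \emph{oblivious}. An \emph{online algorithm} outputs a sequence $\sigma=(\sigma_1,\dots,\sigma_T)$ of functions $X\to\{0,1\}$, where $\sigma_t$ is chosen before example $t$ is read. Two streams are \emph{neighboring} if they differ in one position.

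\begin{definition}[Differential Privacy]
Distributions $P$ and $P'$ are \emph{$(\epsilon,\delta)$-close} if $P(\cS)\leq e^\epsilon P'(\cS)+\delta$ and $P'(\cS)\leq e^\epsilon P(\cS)+\delta$ for every event $\cS$. An algorithm is \emph{$(\epsilon,\delta)$-differentially private} if its output distributions on any two neighboring streams are $(\epsilon,\delta)$-close. We omit $\delta$ when it is $0$.
\end{definition}

\paragraph{Mistakes and Regret}
Let $L_\sigma(t)$ be the number of rounds $u\leq t$ with $\sigma_u(x_u)\neq y_u$. Let $L^*(t)$ be the smallest number of mistakes of a fixed $h\in\cH$ in the first $t$ rounds, and put $L^*=L^*(T)$. The \emph{expected regret} is $\E[L_\sigma(T)]-L^*$.

\subsubsection{Main results}

\begin{theorem}\label{thm:main}
Let $\cH$ have Littlestone dimension $d$. For all $\epsilon,\gamma\in(0,1]$ and $\delta\in(0,1/2]$, there is an $(\epsilon,\delta)$-differentially private online algorithm such that, on every stream,
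\[
\E[L_\sigma(T)]\leq(1+\gamma)L^*+O(\gamma^{-1}d\log T)+\epsilon^{-1}d^7\polylog(T/\delta).
\]
\end{theorem}

Since $L^*\leq T$, the choice $\gamma=\min\{1,\sqrt{d\log T/T}\}$ gives our regret bound.

\begin{corollary}\label{cor:regret}
Every class of Littlestone dimension $d$ has an $(\epsilon,\delta)$-differentially private online learner with expected regret $O(\sqrt{dT\log T})+\epsilon^{-1}d^7\polylog(T/\delta)$.
\end{corollary}

If a bound $L\geq L^*$ is known, the same tuning replaces $\sqrt{dT\log T}$ by $\sqrt{dL\log T}$. Our learner may output functions outside $\cH$, and it is not computationally efficient.

\subsubsection{Lower Bounds}
Both terms of Corollary~\ref{cor:regret} are needed for every class. The following theorem combines a bound of~\cite{BPS09} with a standard privacy argument.

\begin{theorem}\label{thm:lower}
Let $\cH$ have Littlestone dimension $d\leq T$, and let $\delta\leq\epsilon\leq1$. Every $(\epsilon,\delta)$-differentially private online algorithm has expected regret $\Omega(\sqrt{dT}+\min\{T,d/\epsilon\})$ on some stream.
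\end{theorem}

We do not determine the logarithmic factors, or the exponent of $d$ in the privacy term.

\subsubsection{Learning with a Tracker}
Theorem~\ref{thm:main} is the composition of two results, linked by a very weak notion of learning.

\begin{definition}[Tracker]
An online algorithm is an \emph{$(N,\tau)$-tracker} if, for every stream and every $t$, its output satisfies $\Pr[L_\sigma(t)\leq L^*(t)+\tau]\geq1/N$.
\end{definition}

The first result builds a private tracker whose success probability does not depend on the privacy parameters.

\begin{theorem}\label{thm:tracker}
Let $d\leq T$, $\epsilon_0\in(0,1]$ and $\delta_0\in(0,1/2]$. There is an $(\epsilon_0,\delta_0)$-differentially private $(15T^d,\tau)$-tracker with $\tau=O(\epsilon_0^{-1}m^3\log(mT))$, where $m=O(d^2\log T+d\log(1/\delta_0))$.
\end{theorem}

The second result turns any private tracker into a learner. It uses no property of $\cH$.

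\begin{theorem}\label{thm:boost}
Let $N\geq2$, $\epsilon,\gamma\in(0,1]$ and $\delta\in(0,1/2]$. Put
\[
Q=\lceil40\ln(T/\delta)\rceil,\qquad J=\left\lceil\frac{\ln N}{\ln Q}\right\rceil,\qquad \epsilon_0=\frac{\epsilon}{960JQ^5},\qquad \delta_0=\delta Q^{-6J}.
\]
If there is an $(\epsilon_0,\delta_0)$-differentially private $(N,\tau)$-tracker, then there is an $(\epsilon,\delta)$-differentially private online algorithm such that, on every stream,
\[
\E[L_\sigma(T)]\leq(1+\gamma)(L^*+\tau)+O\bigl(\gamma^{-1}\log(NQ)+\epsilon^{-1}J^3Q^{17}\bigr).
\]
\end{theorem}

\subsection{Technical Overview}
{\bf Simple approach.}
One can publish a synthetic stream on which all hypotheses behave roughly as on the real one, build the experts of~\cite{BPS09} from it, and run a private algorithm for finitely many experts. This is the route of~\cite{LWY25}. However, the $2^d$ coordinate functions on $\{0,1\}^{2^d}$ have Littlestone dimension $d$, and privately estimating all of their means takes $2^{\Omega(d)}$ examples~\cite{BUV18}.

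{\bf Idea for improvement.}
Arrange the strings $h(x_1)\cdots h(x_T)$, for $h\in\cH$, in a trie. Each node corresponds to the subclass of hypotheses that reach it. Call an edge \emph{heavy} if it preserves the Littlestone dimension of this subclass, and \emph{light} otherwise. A node has at most one heavy child, and a root-to-leaf path has at most $d$ light edges. A random walk that rarely leaves a heavy path therefore reaches any given leaf with probability $\Omega(T^{-d})$. We choose the transition probabilities so that the chance of reaching a node depends only on its depth and its dimension. After subsampling the stream, these chances barely depend on any single example. The walk stays secret, and its labels are fed to a private realizable learner. This gives the tracker.

{\bf Our algorithm.}
We maintain a \emph{benchmark}: the smallest loss achievable by switching among the candidates, with a penalty for each switch. In secret, we run many copies of the tracker. Each copy has a threshold, and it becomes a candidate when its lead over the benchmark reaches that threshold. Higher thresholds get exponentially more copies.

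Suppose the benchmark falls far behind the best hypothesis. A potential argument shows that the lead of some candidate must then keep growing \emph{after} its admission. A detour through this candidate improves the benchmark for all later times. After $J$ such detours, the bound on the regret of the benchmark has dropped by a constant factor. Hence $O(\log T)$ stages suffice, and only $J\cdot\polylog(T/\delta)$ copies are ever revealed. Finally, exponential weights on the noisy counts of the candidates nearly match the benchmark.

\subsection{Related Work}
{\bf Private online learning.}
For $n$ public experts, Agarwal and Singh~\cite{AS17} obtain an additive privacy cost that is polynomial in $n$. Asi et al.~\cite{AFKT23a,AKLT24} obtain regret $\widetilde O(\sqrt{T\log n}+T^{1/3}\epsilon^{-2/3}\log n)$, and show that it is nearly tight for a family of algorithms that switch rarely. Li and Ye~\cite{LY26} give bounds in terms of the best expert's loss. Our realizable learner is the algorithm of~\cite{AFKT23b} with a different prior, and our last step uses the noise analysis of~\cite{AS17}. Our assumption of an oblivious adversary cannot be dropped, as shown by the lower bounds of~\cite{AFKT23a} for experts. Sanyal~\cite{San26} studies the dependence on $T$ in the realizable case.

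{\bf Further related work.}
Ranks and near-unanimous majorities are known tools for Littlestone classes~\cite{GGKM21,MM,Lyu25}, and Moran and Yan~\cite{MY26} recently obtained private PAC learners with sample complexity nearly linear in $d$. We prove the version we need (Lemma~\ref{lem:rank}) and claim no novelty for it. Secretly relabeling a subsample is an idea of Beimel, Nissim and Stemmer~\cite{BNS15} from the offline setting. Paying only for the private computations that get selected is due to Liu and Talwar~\cite{LT19} and Cohen and Lyu~\cite{CL23}. Weights over switching sequences go back to Herbster and Warmuth~\cite{HW98}, and small pools of experts are used in learning with little memory~\cite{PZ23}.

\subsection{Outline}
Section~\ref{sec:prelim} collects the tools we use. Section~\ref{sec:tracker} proves Theorem~\ref{thm:tracker}. Section~\ref{sec:boost} proves Theorem~\ref{thm:boost} and then Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

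\section{Preliminaries}\label{sec:prelim}
Logarithms written $\log$ have base $2$. The \emph{distance} of two distributions is their total variation distance. If $Y$ is Poisson with mean $\mu$, then Markov's inequality for $2^Y$ and $2^{-Y}$ gives
\begin{equation}\label{eq:poisson}
\Pr[Y\geq k]\leq e^{\mu}2^{-k}\qquad\text{and}\qquad\Pr[Y\leq k]\leq e^{-\mu/2}2^{k}.
\end{equation}

\subsection{Learning Preliminaries}
Consider a complete binary tree whose inner nodes are labeled by points of $X$, and whose two edges below each inner node are labeled $0$ and $1$. A class $V$ \emph{shatters} the tree if the labeled points on each root-to-leaf path agree with some function in $V$. The \emph{Littlestone dimension} $\Ldim(V)$ is the largest depth of a shattered tree. We put $\Ldim(\emptyset)=-\infty$ and $V_{x,y}=\{h\in V:h(x)=y\}$.

\begin{fact}\label{fact:ldim}
If $V$ is nonempty and has finite dimension, then at most one of $V_{x,0}$ and $V_{x,1}$ has dimension $\Ldim(V)$. By Sauer's lemma, $V$ induces at most $(T+1)^{\Ldim(V)}$ labelings on any $T$ points.
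\end{fact}

\subsection{Privacy Preliminaries}
We use post-processing and basic adaptive composition, under which privacy parameters add up~\cite{DR14}.

\begin{lemma}[{\cite[Lemma 3.17]{DR14}}]\label{lem:decompose}
If $P$ and $P'$ are $(\epsilon,\delta)$-close, then there are $(\epsilon,0)$-close distributions within distance $\delta$ of $P$ and $P'$, respectively.
\end{lemma}

\begin{lemma}[{Threshold test~\cite[Theorems 3.23 and 3.24]{DR14}}]\label{lem:test}
Let $q_1,\dots,q_T$ be queries that each change by at most $c$ between neighboring inputs. Let $\theta\in\mathbb{R}$, $\beta\in(0,1)$ and $\alpha=16c\,\epsilon^{-1}\ln(2T/\beta)$. There is an $\epsilon$-differentially private algorithm that reads the queries in order and may \emph{fire} once. With probability at least $1-\beta$ it is \emph{accurate}: it fires no later than the first query with $q_t\geq\theta$, and only at a query with $q_t\geq\theta-\alpha$.
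\end{lemma}

\begin{lemma}[Binary tree mechanism~\cite{DNPR10,CSS11}]\label{lem:tree}
Let $n=\lfloor\log T\rfloor+1$. There is an $\epsilon$-differentially private online algorithm that estimates all prefix sums of a sequence of at most $T$ bits. The error of each estimate is a sum of at most $n$ independent Laplace variables of scale $n/\epsilon$, which do not depend on the input.
\end{lemma}

As in~\cite{AS17}, we add fresh Laplace variables so that every estimate, including that of the empty prefix, contains exactly $n$ of them.

\section{Computing a Tracker}\label{sec:tracker}
In this section, we prove Theorem~\ref{thm:tracker}.

\paragraph{Algorithm Overview} The construction has three steps.

\textit{Step 1.} We rank functions, independently of the data, so that few functions have the highest rank among those with a given labeling.

\textit{Step 2.} We use the ranks to build a private realizable learner that rarely changes its hypothesis.

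\textit{Step 3.} We feed this learner with labels from a secret walk along heavy paths.

\subsection{Step 1: Ranking Functions}
Let $\cG_0$ be the set of functions $g:X\to\{0,1\}$ such that, on every set of at most $d+1$ points, $g$ agrees with some member of $\cH$. Then $\cH\subseteq\cG_0$. Also $\Ldim(\cG_0)=d$, because a tree of depth $d+1$ shattered by $\cG_0$ would be shattered by $\cH$.

Let $\cG_{r+1}$ be the set of $g\in\cG_r$ such that, on every set of at most $d$ points, $g$ agrees with some member of $\cG_r\setminus\{g\}$. Let $\rank(g)$ be the largest $r$ with $g\in\cG_r$. For $Y\subseteq X$, let $\Top(Y)$ be the set of $g\in\cG_0$ such that no function of higher rank agrees with $g$ on $Y$. This set can only grow when $Y$ grows.

\begin{example}
Let $\cH$ consist of the indicators of single points in an infinite domain, so $d=1$. The indicators have rank $0$, and the zero function has rank $1$. The set $\Top(Y)$ consists of the zero function and the indicators of the points of $Y$.
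\end{example}

\begin{lemma}\label{lem:rank}
All ranks are at most $d$. If $|Y|\leq T$, then $|\Top(Y)|\leq N_0:=(T+1)^d(d+2)^{d+1}$.
\end{lemma}
\begin{proof}
We claim that if $g\in\cG_r$ and $|A|+r\leq d+1$, then the functions in $\cG_0$ that agree with $g$ on $A$ form a class of dimension at least $r$. This is clear for $r=0$. For $r\geq1$, some $g'\in\cG_{r-1}\setminus\{g\}$ agrees with $g$ on $A$. Pick $x$ with $g(x)\neq g'(x)$, and apply induction to $g$ and to $g'$ with the set $A\cup\{x\}$. Joining the two trees below a root labeled $x$ proves the claim. With $A=\emptyset$, it shows that $\cG_{d+1}$ is empty.

Now fix a labeling of $Y$ realized in $\cG_0$, and let $r$ be the highest rank of a function with this labeling. By Fact~\ref{fact:ldim}, it suffices to show that at most $(d+2)^{d+1}$ such functions have rank $r$. Suppose $U$ is a larger finite set of them. While there is a point at which both labels are used by at least $|U|/(d+2)$ members, restrict $U$ to a label that lowers its dimension. This happens at most $d$ times. At the end $|U|>d+2$, and at every point fewer than $|U|/(d+2)$ members disagree with the majority label.

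Let $g$ be the pointwise majority of $U$. On any set of at most $d+1$ points, at least $|U|/(d+2)>1$ members agree with $g$, so some member other than $g$ does. Since $U\subseteq\cG_r$, this gives $g\in\cG_0$, and then $g\in\cG_1,\dots,\cG_{r+1}$ in turn. But $g$ has the fixed labeling on $Y$, which contradicts the choice of $r$.
\end{proof}

\subsection{Step 2: A Realizable Learner with Few Announcements}
The algorithm \Lazy\ reads $T$ entries, each a labeled example or a blank. It makes \emph{announcements} $(t,g)$, meaning that it uses $g$ from round $t+1$ on. For $\delta_1\in(0,1/4]$, put
\[
\Gamma=\frac{8(T+1)N_0}{\delta_1},\qquad m=\bigl\lceil50\bigl(\log(N_0\Gamma^d)+1\bigr)\bigr\rceil,\qquad \alpha_1=32m\ln(20mT).
\]
Let $Y_t$ be the set of points in the first $t$ entries, and let $\mathrm{err}_t(g)$ be the number of mistakes of $g$ on these entries. Put $\omega_t(g)=\Gamma^{\rank(g)}e^{-\mathrm{err}_t(g)/(4m)}$.

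The algorithm runs at most $m$ \emph{phases}, the first starting at time $0$. A phase starting at time $t$ draws $g\in\Top(Y_t)$ with probability proportional to $\omega_t(g)$ and announces $(t,g)$. It then runs a threshold test on the number of mistakes of $g$ after time $t$. The test has privacy parameter $1/(2m)$, failure probability $1/(10m)$ and threshold $4m+\alpha_1$. When it fires, the phase ends and the next one starts. The last announced function stays in use.

\begin{lemma}\label{lem:lazy}
\Lazy\ is $(1,\delta_1)$-differentially private. If all labels agree with some $h\in\cH$, then with probability at least $0.7$ it makes at most $M:=m\lceil4m+\alpha_1\rceil$ mistakes.
\end{lemma}
\begin{proof}
Let $\cU$ satisfy $\Top(Y_T)\subseteq\cU\subseteq\cG_0$ and $|\cU|\leq2N_0$. Consider the \emph{ideal} algorithm, which always draws from $\cU$ instead of $\Top(Y_t)$. For each $g\in\cU\setminus\Top(Y_t)$, some $g'\in\Top(Y_t)$ has the same labels on $Y_t$ and a higher rank, so $\omega_t(g)\leq\omega_t(g')/\Gamma$. An ideal draw thus misses $\Top(Y_t)$ with probability at most $2N_0/\Gamma$. There are at most $T+1$ draws, so the two algorithms are within distance $\delta_1/4$.

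{\bf Privacy.} For two neighboring inputs, let $\cU$ be the union of their sets $\Top(Y_T)$. Each weight changes by a factor of at most $e^{1/(4m)}$. Hence each draw and each test costs $1/(2m)$, and the ideal outputs are $(1,0)$-close. The real outputs are then $(1,(1+e)\delta_1/4)$-close.

{\bf Accuracy.} Take $\cU=\Top(Y_T)$ and consider the ideal algorithm. The sum $W_t=\sum_{g\in\cU}\omega_t(g)$ is nonincreasing, and $W_0\leq N_0\Gamma^d$. Also $W_T\geq1$, because some member of $\cU$ agrees with $h$ on $Y_T$.

For a phase starting at time $t$, let $t'$ be the last time with $W_{t'}\geq W_t/2$. Call the phase \emph{lucky} if its function makes fewer than $4m$ mistakes in rounds $t+1,\dots,t'$. A function with at least $4m$ such mistakes loses at least a fraction $1-1/e$ of its weight. So, given the past, a phase is unlucky with probability at most $\frac{1/2}{1-1/e}<4/5$.

If the tests are accurate, a lucky phase cannot end before $W_t$ has halved. So if all $m$ phases end, at most $\log(N_0\Gamma^d)$ of them are lucky. By Chebyshev's inequality for a binomial variable with parameters $m$ and $1/5$, this has probability at most $0.1$. Some test is inaccurate with probability at most $0.1$. Outside these two events, the phases cover all rounds, and each has at most $\lceil4m+\alpha_1\rceil$ mistakes. Adding the distance $\delta_1/4$ gives the claim.
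\end{proof}

\subsection{Step 3: A Secret Walk along Heavy Paths}
Run \Lazy\ with $\delta_1=\delta_0/(8T^2)$, and put
\[
p=\frac{\epsilon_0}{24(m+1)},\qquad\vartheta=\frac{T}{T+1},\qquad\kappa=\frac{m}{m+1}.
\]
The tracker ignores the true labels. It keeps a secret class $V$, initially $\cH$. In round $t$ it \emph{keeps} $x_t$ with probability $p$, and continues as follows.
\begin{itemize}
\item If $x_t$ is not kept, then with probability $\vartheta$ it passes a blank to \Lazy.
\item If $x_t$ is kept, it picks the label $y\in\{0,1\}$ with probability $\vartheta\,T^{\Ldim(V_{x_t,y})-\Ldim(V)}$. It then replaces $V$ by $V_{x_t,y}$ and passes $(x_t,y)$ to \Lazy.
\end{itemize}
The two label probabilities sum to at most $\vartheta(1+1/T)=1$ by Fact~\ref{fact:ldim}. In both cases, the walk \emph{dies} with the remaining probability, and \Lazy\ is stopped.

Whenever \Lazy\ makes an announcement, the tracker publishes it with probability $\kappa$, and otherwise stops publishing forever. In each round it outputs the function it published last, or a fixed function if there is none. Its output is thus determined by the list of published announcements. The random stopping serves to hide the time of death.

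The transition probabilities telescope. Suppose a sequence of $t$ entries contains $k$ labeled examples, and the hypotheses in $\cH$ that agree with them form the class $V$. The walk produces this sequence with probability
\begin{equation}\label{eq:walk}
p^k(1-p)^{t-k}\,\vartheta^t\,T^{\Ldim(V)-d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tracker}]
{\bf Privacy.} Fix two streams that differ in position $i$, and use primes for the second. For a set $\cS$ of lists of $k$ announcements, let $F(\cS)$ be the probability that \Lazy\ makes $k$ announcements before the walk dies and that its first $k$ announcements form a list in $\cS$. We first show that
\begin{equation}\label{eq:stable}
|F(\cS)-F'(\cS)|\leq12pF(\cS)+2T\delta_1 .
\end{equation}
This is trivial for $k=0$. Otherwise, split the event by the time $t$ of announcement $k$. The terms with $t<i$ are equal for the two streams.

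For $t\geq i$, split further by the first $t$ entries other than entry $i$. Write $(1-p)w$ for the probability~\eqref{eq:walk} of these entries together with a blank at $i$. Let $a$ be the probability that, on this input, \Lazy\ completes a list in $\cS$ at time $t$. Neither $w$ nor $a$ depends on $x_i$. Putting a label at $i$ can only shrink $V$, so by~\eqref{eq:walk} each of the two labeled versions has probability at most $pw$. On either version, \Lazy\ completes a list in $\cS$ at time $t$ with probability at most $ea+\delta_1$. For both streams, the term therefore lies between
\[
(1-p)wa\qquad\text{and}\qquad(1-p)wa+2pw(ea+\delta_1)\leq(1+5p)wa+2pw\delta_1 .
\]
For each $t$, the values $w$ sum to at most $1/(1-p)\leq2$. Let $F_0$ be the sum of all products $wa$ and of the terms with $t<i$. Then $F(\cS)$ and $F'(\cS)$ both lie between $(1-p)F_0$ and $(1+5p)F_0+2T\delta_1$. Since $F_0\leq2F(\cS)$, we get~\eqref{eq:stable}.

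Let $\cS^+$ be the set of lists that extend a list in $\cS$ by one announcement. The complete published list lies in $\cS$ with probability
\[
P(\cS)=\kappa^kF(\cS)-\kappa^{k+1}F(\cS^+)\geq\frac{\kappa^kF(\cS)}{m+1},
\]
where we used $F(\cS^+)\leq F(\cS)$. Applying~\eqref{eq:stable} to $\cS$ and to $\cS^+$ gives
\[
P'(\cS)\leq P(\cS)+24p\kappa^kF(\cS)+4T\delta_1\leq(1+\epsilon_0)P(\cS)+4T\delta_1 .
\]
An arbitrary event splits into at most $T+2$ such sets, one for each length $k$. Since $4T(T+2)\delta_1\leq\delta_0$, the tracker is $(\epsilon_0,\delta_0)$-differentially private.

{\bf Accuracy.} Fix $h\in\cH$. Consider the experiment in which each point is kept with probability $p$ and passed to \Lazy\ with the label $h(x_t)$, and all other entries are blank. Call round $t$ \emph{bad} if the function in use disagrees with $h$ at $x_t$. Given the past, a bad round is kept with probability $p$. So the expected number of bad rounds up to the $(M+1)$st kept bad round, or up to time $T$ if there is none, is at most $(M+1)/p$. By Lemma~\ref{lem:lazy} and Markov's inequality, with probability at least $0.7-0.2$ there are at most $\tau:=5(M+1)/p$ bad rounds in total.

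By~\eqref{eq:walk}, the tracker produces and fully publishes each run of this experiment with at least $\vartheta^TT^{-d}\kappa^m\geq e^{-2}T^{-d}$ times its probability in the experiment. Hence, with probability at least $1/(15T^d)$, its output disagrees with $h$ in at most $\tau$ rounds. Choosing $h$ to attain $L^*(t)$ shows that it is a $(15T^d,\tau)$-tracker. The bounds on $m$ and $\tau$ follow from their definitions and $d\leq T$.
\end{proof}

\section{Learning with a Tracker}\label{sec:boost}
In this section, we prove Theorem~\ref{thm:boost}. We may assume $J\leq T$, since the bound is trivial otherwise. Note that $Q\geq55$ and $Q^J\geq N$. Put
\[
K=8Q^4,\qquad\Delta=\frac{13\ln Q}{\gamma},\qquad\beta=\frac{Q^{-6J}}{T},\qquad\alpha=\frac{64\ln(2T/\beta)}{\epsilon_0},\qquad G_{\min}=8(\Delta+1)+4\alpha .
\]

\paragraph{Algorithm Overview} Two steps run side by side.

\textit{Step 1.} We privately select a small set of candidates from many secret runs of the tracker.

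\textit{Step 2.} We count the mistakes of the candidates with binary tree mechanisms, and use the noisy counts to choose a candidate in each round. Step 1 never reads the results of Step 2.

\subsection{Step 1: Computing a Candidate Set}
A \emph{candidate} is a sequence $\sigma$ of functions with an admission time $a$ and an expiry time $b$. It is \emph{available} in rounds $a+1,\dots,b$. The admission and expiry times in $\{1,\dots,T-1\}$ are called \emph{breakpoints}.

Candidates are produced by \emph{stages}. Stage $0$ has one candidate, which uses a fixed function and is always available. Put $R_s=(31/32)^sT$ and $G_s=R_{s-1}/(8J)$. We run stage $s\geq1$ if $G_s\geq G_{\min}$. The number $S$ of these stages satisfies
\begin{equation}\label{eq:stages}
S\leq32\ln T+1\leq Q\qquad\text{and}\qquad R_S<8JG_{\min}.
\end{equation}

\paragraph{The benchmark.}
An \emph{$s$-route} of length $t$ picks, in each round up to $t$, an available candidate of stages $0,\dots,s$. It may switch between rounds $u$ and $u+1$ only if $u$ is a breakpoint of these stages. Its \emph{cost} is its number of mistakes plus $\Delta$ for each switch. Let $B_s(t)$ be the smallest cost of such a route, with $B_s(0)=0$.

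We have $B_s(t)\leq B_{s-1}(t)\leq t$. We also have $B_s(t)\leq B_s(t-1)+\Delta+1$, since a route whose candidate expires can switch to stage $0$. When the candidates are fixed, changing one example changes $B_s(t)$ by at most $1$.

\paragraph{Running stage $s$.}
Write $G=G_s$, and define the \emph{lead} of a sequence $\sigma$ as $r_\sigma(t)=B_{s-1}(t)-L_\sigma(t)$. The stage runs at most $J$ consecutive \emph{epochs}, the first starting at time $0$.

Suppose epoch $k$ starts at time $t_0$. For each \emph{level} $j=1,\dots,4J-1$, it creates a Poisson number of \emph{probes}, with mean $Q^{j+2-3k}$. All these numbers and all probes are independent. A probe of level $j$ does the following.
\begin{enumerate}
\item It secretly runs the tracker on the whole stream, from round $1$, obtaining $\sigma$.
\item It tests the queries $r_\sigma(t)$, for $t>t_0$, against the threshold $jG$.
\item If this test fires at time $a$, it tests the queries $r_\sigma(t)-r_\sigma(a)$, for $t>a$, against the threshold $3G/4$.
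\end{enumerate}
Both tests use Lemma~\ref{lem:test} with $c=4$, privacy parameter $\epsilon_0$ and failure probability $\beta$. Their error is $\alpha\leq G/4$.

A probe is admitted as a candidate when its first test fires, unless the epoch has already admitted $K$ probes. Ties are broken uniformly at random. As soon as the second test of an admitted probe fires, the epoch ends, all its candidates expire, and the next epoch starts. If this never happens, they expire at time $T$.

All stages can run online, because $B_{s-1}(t)$ is known once example $t$ has been read. In total there are at most $SJ(K+1)\leq9JQ^5$ breakpoints, and at most $A:=9Q^5$ candidates are available in any round. The expected number of probes in an epoch is at most $Q^{4J}$.

\subsubsection{Privacy of the candidate set}
The next lemma shows that the $\epsilon$-parameter is charged only for about $K$ probes.

\begin{lemma}\label{lem:first}
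Consider finitely many $(\xi,\delta_0)$-differentially private algorithms. Each returns either nothing or an outcome that includes an integer time. Run each of them a Poisson number of times, independently, with fixed means of sum at most $\lambda$. Release the $K$ earliest outcomes, or all of them if there are fewer, breaking ties at random. If $20K\xi\leq1$, this is $\bigl(20K\xi,\,5(\lambda\delta_0+e^{-K/4})\bigr)$-differentially private.
\end{lemma}
\begin{proof}
Fix two neighboring inputs. By Lemma~\ref{lem:decompose}, we can replace the two output distributions of each algorithm by $(\xi,0)$-close ones. This changes each of the two experiments by distance at most $\lambda\delta_0$. Break ties by adding an independent uniform number in $(0,1)$ to each time. The outcomes then form Poisson processes whose intensity measures $\nu$ and $\nu'$ are within a factor $e^\xi$ of each other.

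If $\nu$ has total mass at most $4K$, let $I$ be the set of all outcomes. Otherwise, let $I$ be the set of outcomes up to a time chosen so that $\nu(I)=4K$. Restrict both processes to $I$. A configuration of $n$ points has likelihood ratio at most
\[
e^{\nu'(I)-\nu(I)+n\xi}\leq e^{8K\xi+n\xi}.
\]
By~\eqref{eq:poisson}, the first process has $n\geq12K$ with probability at most $e^{-K/4}$. So the probability of any event for the first restricted process is at most $e^{20K\xi}$ times that for the second, plus $e^{-K/4}$.

Restricting to $I$ changes the $K$ earliest outcomes only if $I$ is a proper subset and contains fewer than $K$ points. If $I$ is a proper subset, then both $\nu(I)$ and $\nu'(I)$ are at least $2K$. By~\eqref{eq:poisson}, a change thus has probability at most $(2/e)^K\leq e^{-K/4}$ in either process. Since $e^{20K\xi}\leq e$, the additive terms sum to at most $(1+e)\lambda\delta_0+(2+e)e^{-K/4}$.
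\end{proof}

\begin{corollary}\label{cor:private}
Releasing all candidates is $(\epsilon/2,\delta)$-differentially private.
\end{corollary}
\begin{proof}
Since the stream is fixed, we may generate the stages one after another, each for all $T$ rounds, and the epochs of a stage one after another. Fix everything released before a given epoch. Let a probe return $\sigma$ and its firing times if its first test fires, and nothing otherwise. This is $(3\epsilon_0,\delta_0)$-differentially private. The candidates of the epoch and its end are determined by the $K$ outcomes whose first tests fire earliest.

By Lemma~\ref{lem:first}, the epoch has privacy parameters $60K\epsilon_0=\epsilon/(2JQ)$ and $5(Q^{4J}\delta_0+e^{-2Q^4})$. There are at most $JQ$ epochs, and $5JQ(\delta Q^{-2J}+e^{-2Q^4})\leq\delta$.
\end{proof}

\subsubsection{Accuracy of the candidate set}
We first show that every completed epoch improves the benchmark.

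\begin{lemma}\label{lem:detour}
Suppose all tests of stage $s$ are accurate. If $k$ of its epochs have ended by time $t$, then $B_s(t)\leq B_{s-1}(t)-kG/4$.
\end{lemma}
\begin{proof}
Put $D(t)=B_{s-1}(t)-B_s(t)\geq0$. Suppose epoch $k$ was ended at time $b\leq t$ by a candidate $\sigma$ admitted at time $a$. Then $r_\sigma(b)-r_\sigma(a)\geq3G/4-\alpha\geq G/2$.

Follow a best $s$-route of length $a$, then $\sigma$ until round $b$, and then the remaining rounds of a best $(s-1)$-route of length $t$. The first $b$ rounds of the latter route cost at least $B_{s-1}(b)$. Therefore
\[
B_s(t)\leq B_s(a)+L_\sigma(b)-L_\sigma(a)+B_{s-1}(t)-B_{s-1}(b)+2\Delta .
\]
Rearranging gives $D(t)\geq D(a)+r_\sigma(b)-r_\sigma(a)-2\Delta\geq D(a)+G/4$. The first $k-1$ epochs ended before time $a$, so the claim follows by induction.
\end{proof}

Next, we show that all epochs are completed before the regret of the benchmark becomes large.

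\begin{lemma}\label{lem:epochs}
With probability at least $1-1/T$, all tests are accurate and the following holds for every stage $s\geq1$ and every $t$. If $B_{s-1}(t)\geq L^*(t)+\tau+4JG_s$, then all $J$ epochs of stage $s$ have ended by time $t$.
\end{lemma}
\begin{proof}
The expected number of inaccurate tests is at most $JQ\cdot Q^{4J}\cdot2\beta\leq1/(2T)$.

Fix $s$ and condition on the complete runs of the earlier stages. This fixes the function $B_{s-1}$. For a fresh output $\sigma$ of the tracker, let $\rho_j$ be the first time $t\geq0$ with $r_\sigma(t)\geq jG$, or $\infty$ if there is none. Define the nondecreasing function
\[
\Phi(t)=\sum_{j=0}^{4J}Q^j\Pr[\rho_j\leq t].
\]
We have $\Phi(0)=1$. The lead grows by at most $\Delta+1\leq G/8$ per round. So $\rho_{j+1}\leq t$ implies $\rho_j\leq t-1$, and hence $\Phi(t)\leq1+Q\Phi(t-1)$. Let $\theta_k$ be the first time with $\Phi(\theta_k)\geq Q^{3k}$, if there is one. Then $\theta_0=0$ and
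\begin{equation}\label{eq:phi}
Q^{3k}\leq\Phi(\theta_k)\leq2Q^{3k+1}.
\end{equation}

We show by induction on $k\leq J$ that, outside an event of small probability, epoch $k$ ends by time $\theta_k$ whenever $\theta_k$ exists. Condition on the earlier epochs, and let $t_0\leq\theta_{k-1}$ be the start of epoch $k$.

{\bf Few probes compete for admission.} If an accurate first test of level $j$ fires by time $\theta_k$, then its probe has $\rho_{j-1}\leq\theta_k$. The number of probes with the latter property is Poisson, with mean
\[
\sum_{j=1}^{4J-1}Q^{j+2-3k}\Pr[\rho_{j-1}\leq\theta_k]\leq Q^{3-3k}\Phi(\theta_k)\leq2Q^4 .
\]
By~\eqref{eq:poisson}, it is less than $K$ except with probability at most $e^{-Q/2}$.

{\bf Some probe keeps rising.} Call a probe of level $j$ \emph{good} if $\rho_j>t_0$ and $\rho_{j+1}\leq\theta_k$. The number of good probes is Poisson, with mean at least
\begin{align*}
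Q^{2-3k}\sum_{j=1}^{4J-1}Q^j\bigl(\Pr[\rho_{j+1}\leq\theta_k]-\Pr[\rho_j\leq t_0]\bigr)
&\geq Q^{2-3k}\left(\frac{\Phi(\theta_k)-1-Q}{Q}-\Phi(\theta_{k-1})\right)\\
&\geq Q-4\geq Q/2,
\end{align*}
by~\eqref{eq:phi}. So a good probe exists except with probability at most $e^{-Q/2}$.

Suppose both events hold and the tests are accurate. Unless the epoch has already ended, a good probe is admitted at a time $a\leq\rho_j$. By the definition of $\rho_j$, we have $r_\sigma(a)\leq jG+G/8$. So $r_\sigma(\rho_{j+1})-r_\sigma(a)\geq3G/4$, and its second test fires by time $\rho_{j+1}\leq\theta_k$. This completes the induction. Over all epochs and stages, the excluded events have probability at most $2JQe^{-Q/2}\leq1/(2T)$.

Finally, suppose $B_{s-1}(t)\geq L^*(t)+\tau+4JG$. By the definition of a tracker, $r_\sigma(t)\geq4JG$ with probability at least $1/N$. So $\Phi(t)\geq Q^{4J}/N\geq Q^{3J}$, which means $\theta_J\leq t$.
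\end{proof}

\begin{corollary}\label{cor:benchmark}
$\E[B_S(T)]\leq L^*+\tau+8JG_{\min}+1$.
\end{corollary}
\begin{proof}
On the event of Lemma~\ref{lem:epochs}, we show by induction that $B_s(T)\leq L^*+\tau+R_s$. This holds for $s=0$, as $R_0=T$. If $B_{s-1}(T)<L^*+\tau+4JG_s$, it holds because $4JG_s=R_{s-1}/2\leq R_s$. Otherwise all $J$ epochs end, and Lemma~\ref{lem:detour} gives $B_s(T)\leq B_{s-1}(T)-R_{s-1}/32$. Now apply~\eqref{eq:stages}. Outside the event, we use $B_S(T)\leq T$.
\end{proof}

\subsection{Step 2: Noisy Prefix Sums for the Candidates}
The breakpoints cut the rounds into at most $10JQ^5$ \emph{segments}. Within a segment, the set of available candidates is fixed and no route switches. For each segment and each candidate available in it, we count the candidate's mistakes in that segment using Lemma~\ref{lem:tree} with privacy parameter $\epsilon/(2A)$.

In round $t$, consider all $S$-routes of length $t$. The \emph{noisy cost} of a route is the sum of its switch penalties and of the noisy counts of its candidates. For completed segments we use the final count, and for the current segment the count up to round $t-1$. We draw a route with probability proportional to $\exp(-\gamma\cdot\text{noisy cost})$, and output the function that it uses in round $t$.

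\begin{lemma}\label{lem:aggregate}
For any fixed candidates, Step 2 is $(\epsilon/2)$-differentially private, and its expected number of mistakes is at most $(1+\gamma)B_S(T)+O(J/\gamma+JQ^{17}/\epsilon)$.
\end{lemma}
\begin{proof}
{\bf Privacy.} An example affects one input bit in each of at most $A$ counters.

{\bf Accuracy.} In a fixed round, the errors of the counts in use are independent. Each is a sum of $n\leq Q$ Laplace variables of scale $2An/\epsilon$. Draw one such error $Z_i(c)$ for each segment $i$ and each candidate $c$ available in it, and use it in all rounds. This does not change the distribution of the output in any single round, so it does not change the expected number of mistakes. We analyze this version. Put $z_i=\max_c|Z_i(c)|$. Then $\E[z_i]\leq An\cdot2An/\epsilon=O(Q^{12}/\epsilon)$.

Fix the errors. Let $W$ be the total weight $\sum\exp(-\gamma\cdot\text{noisy cost})$ of the current routes, starting from $W=1$. When segment $i$ begins, each route has at most one continuation without a switch, and at most $A$ with a switch. So $W$ grows by a factor of at most $(1+Ae^{-\gamma\Delta})e^{\gamma z_i}$. If round $t$ is a mistake with probability $q_t$, then reading example $t$ multiplies $W$ by
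\[
1-(1-e^{-\gamma})q_t\leq\exp\left(-\frac{\gamma q_t}{1+\gamma}\right).
\]
At the end, a best route alone has weight at least $\exp(-\gamma B_S(T)-\gamma\sum_iz_i)$. Taking logarithms gives
\[
\frac{1}{1+\gamma}\sum_tq_t\leq B_S(T)+2\sum_iz_i+\frac{10JQ^5\cdot Ae^{-\gamma\Delta}}{\gamma}.
\]
The last term equals $90J/(\gamma Q^3)\leq J/\gamma$. Taking expectations proves the lemma.
\end{proof}

\subsection{Putting It Together}
\begin{proof}[Proof of Theorem~\ref{thm:boost}]
Privacy follows from Corollary~\ref{cor:private}, Lemma~\ref{lem:aggregate} and composition. The candidates are independent of the noise in Step 2, so we can average Lemma~\ref{lem:aggregate} over them and apply Corollary~\ref{cor:benchmark}. It remains to note that $J\ln Q\leq\ln(NQ)$ and $\alpha=O(J^2Q^6/\epsilon)$. Hence $J/\gamma+JG_{\min}=O(\gamma^{-1}\log(NQ)+J^3Q^6/\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
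If $d>T$ or $Q>T$, the claimed bound is at least $T$, and a constant output suffices. Otherwise, apply Theorem~\ref{thm:boost} with $N=15T^d$ to the tracker of Theorem~\ref{thm:tracker}. We have $\log(NQ)=O(d\log T)$ and $J=O(dQ)$. So $1/\epsilon_0=O(dQ^6/\epsilon)$ and $\log(1/\delta_0)=O(dQ)$. This gives $m=O(d^2Q)$ and $\tau=O(d^7Q^{10}/\epsilon)$. Since $Q=O(\log(T/\delta))$, the theorem follows.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $T\geq d$, every online algorithm, private or not, has expected regret $\Omega(\sqrt{dT})$ on some fixed stream~\cite{BPS09}. It remains to prove the bound $\Omega(\min\{T,d/\epsilon\})$.

Take a tree of depth $d$ shattered by $\cH$, and choose a root-to-leaf path uniformly at random. Present its $d$ labeled points in order, each repeated in a block of $\lceil1/(4\epsilon)\rceil$ rounds. Cut the stream at length $T$, or pad it with copies of its last example. Then $L^*=0$.

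Consider a round in one of the blocks, and condition on the earlier blocks. They determine the current point, and its label is uniform. The histories for the two labels differ in at most $1/(4\epsilon)$ examples. Changing one example moves the output distribution by distance at most $e^\epsilon-1+\delta\leq3\epsilon$. So the predictions under the two labels are within distance $3/4$, and the round is a mistake with probability at least $1/8$. There are at least $\min\{T,d/(4\epsilon)\}$ such rounds, so some path gives the claimed regret.
\end{proof}

\end{document}
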